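\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=29mm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.6em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}

\title{On the Numerical Kobayashi--Ochiai Problem\\ for Foliations and Tensor Fields}
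\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}
\begin{abstract}
We prove the pseudoindex form of the Kobayashi--Ochiai theorem for
foliations and tensor fields. If an ample line bundle has degree at least
$p$ on every rational curve of a complex projective manifold $X$ and maps
nontrivially to $T_X^{\otimes p}$, then $X$ is a projective space or a
quadric. An inequality between slopes already suffices. It bounds the
degree of a minimal family of rational curves, which then defines a
fibration. Weak positivity settles the case of equality. Otherwise the
family is unsplit, and we transfer the inequality to the base. It follows
that the pseudoindex of a Fano foliation of positive codimension is at most
its algebraic rank, with equality only on projective space. Mukai's
inequality, in contrast, fails for Fano foliations.
\end{abstract}

\section{Introduction}

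We work over $\CC$, and $X$ always denotes a smooth projective variety of
dimension $n\geq1$. For an ample $\QQ$-divisor $L$ on $X$, we put
\[
 \iota(L)=\inf\{L\cdot C:\ C\subset X\text{ is a rational curve}\},
\]
with the value $+\infty$ if there is no such curve. For a Fano variety,
$\iota(-K_X)$ is the pseudoindex. A smooth quadric of dimension $n$ is
written $Q^n$.

Kobayashi and Ochiai \cite{KO} showed that $\PP^n$ and $Q^n$ are the only
Fano manifolds of index at least $n$. Their theorem has been extended in
two directions. The first replaces divisibility of $-K_X$ by a bound on
its degrees. By Cho--Miyaoka--Shepherd-Barron \cite{CMSB}, Miyaoka
\cite{Miyaoka} and Dedieu--H\"oring \cite{DH}, the same conclusion holds
when $\iota(-K_X)\geq n$. OpenAI \cite{OpenAI} recently proved the
pseudoindex form $\rho_X(\iota(-K_X)-1)\leq n$ of Mukai's inequality.

The second direction replaces $-K_X$ by a line bundle contained in a
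tensor power of $T_X$. Wahl \cite{Wahl} treated ample line bundles in
$T_X$. Araujo, Druel and Kov\'acs then proved the following conjecture of
Beauville \cite{Beauville}.

\begin{theorem}[{\cite[Theorem 1.1]{ADK}}]\label{thm:ADK}
Let $H$ be an ample line bundle with
$H^0(X,\bigwedge^pT_X\otimes H^{-p})\neq0$ for some $p\geq1$. Then
$(X,H)\simeq(\PP^n,\OO(1))$, or $p=n$ and $(X,H)\simeq(Q^n,\OO(1))$.
\end{theorem}

Druel and Paris \cite{DP} obtained the same two varieties when
$T_X^{\otimes p}$ contains the determinant of an ample vector bundle of
rank $p$. Theorem~\ref{thm:ADK} is also the starting point of the theory
of Fano foliations \cite{AD13}. Araujo and Druel \cite{AD19} bounded the
index of such a foliation by its algebraic rank, and Liu \cite{Liu}
obtained a bound in terms of Seshadri constants.

We ask whether the two extensions can be combined: can $H^p$ be replaced
by any ample line bundle $L$ with $\iota(L)\geq p$? For exterior powers,
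the results above answer this when $p=1$ or $p=n$. We know of no earlier
treatment of the general case. The answer is affirmative, even for tensor
powers and under a pseudoeffectivity hypothesis.

\begin{theorem}\label{thm:main}
Let $p\geq1$, and let $L$ be an ample line bundle with $\iota(L)\geq p$.
\begin{enumerate}
\item Suppose that, for some line bundle $G$,
\[
 H^0(X,T_X^{\otimes pm}\otimes L^{-m}\otimes G)\neq0
\]
for infinitely many $m\geq1$. Then $X\simeq\PP^n$ or $X\simeq Q^n$. This
applies in particular if $H^0(X,T_X^{\otimes p}\otimes L^{-1})\neq0$.
\item If $H^0(X,\bigwedge^pT_X\otimes L^{-1})\neq0$, then $(X,L)$ is one of
\[
 (\PP^n,\OO(p))\ \ (p\leq n),\qquad
 (\PP^p,\OO(p+1)),\qquad (Q^p,\OO(p))\ \ (p\geq2).
\]
\end{enumerate}
\end{theorem}

A foliation $\cF\subset T_X$ is \emph{Fano} if $-K_{\cF}=c_1(\cF)$ is
ample. Its \emph{algebraic rank} $r^a$ is the largest dimension of a
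subvariety tangent to $\cF$ through a general point. A foliation of
algebraic rank zero is \emph{purely transcendental}.

\begin{corollary}\label{cor:foliation}
Every Fano foliation $\cF\subsetneq T_X$ satisfies
$\iota(-K_{\cF})\leq r^a$. Equality holds exactly when $X\simeq\PP^n$ and
$\cF$ is the pullback, under a linear projection, of a purely
transcendental foliation on $\PP^{n-r^a}$ with trivial canonical class
\textup{(}possibly of rank zero\textup{)}.
\end{corollary}

Both statements follow from Theorem~\ref{thm:slope}, whose hypothesis
involves only slopes. Proposition~\ref{prop:example} shows that there is no
corresponding extension of Mukai's inequality.

Our use of a minimal family and its quotient follows \cite{ADK,DP}. Two
things are missing in our setting. We have no global tensor to restrict to
special curves, and no line bundle of degree one on the lines of a fiber.
We therefore work with movable classes, and we control degenerations of
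$\PP^k$ by a norm argument.

Section~\ref{sec:slopes} collects the facts on slopes that we need. In
Section~\ref{sec:curves} we construct the fibration and study its base.
The results above are proved in Section~\ref{sec:classification}.

\section{Slopes and foliations}\label{sec:slopes}

\subsection{Movable classes}

A class $\alpha\in N_1(X)_{\RR}$ is \emph{movable} if it is nonnegative on
every effective divisor. A divisor that is not pseudoeffective is negative
on some covering family of curves \cite{BDPP}. For a nonzero torsion-free
sheaf $\cE$, we set $\mu_\alpha(\cE)=c_1(\cE)\cdot\alpha/\rk\cE$. The
slopes of its nonzero subsheaves have a maximum $\mu_\alpha^{\max}(\cE)$.
The subsheaves attaining it lie in a largest one, the \emph{maximal
destabilizing subsheaf}, which is saturated and semistable. Moreover,
\begin{equation}\label{eq:tensor}
 \mu_\alpha^{\max}(\cE\otimes\cE')
 =\mu_\alpha^{\max}(\cE)+\mu_\alpha^{\max}(\cE')
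\end{equation}
for vector bundles $\cE,\cE'$. These facts are proved in \cite{GKP}. For a
vector bundle $E$ on a curve, $\mu^+(E)$ and $\mu^-(E)$ denote the largest
and smallest Harder--Narasimhan slopes, and $\PP(E)$ is the bundle of
rank-one quotients.

A \emph{foliation} is a saturated subsheaf of $T_X$ closed under the Lie
bracket. It is \emph{algebraically integrable} if its general leaf is open
in its Zariski closure. A \emph{resolved leaf} $\nu:P\to X$ is then a
resolution of this closure.

\subsection{Known results}

We rely on the following four theorems.

\begin{theorem}[{\cite{CMSB}, \cite[Theorem 1.3]{DH}}]\label{thm:DH}
If $X$ is Fano and $\iota(-K_X)\geq n$, then $X\simeq\PP^n$ or
$X\simeq Q^n$.
\end{theorem}

\begin{theorem}[{\cite{CP}; for (ii) see also \cite[Section 4]{Druel}}]
\label{thm:CP}
Let $\cF\neq0$ be a foliation on $X$.
\begin{enumerate}
\item If $\mu_\alpha^{\max}(\cF)>0$ for a movable class $\alpha$, the
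maximal destabilizing subsheaf of $\cF$ is an algebraically integrable
foliation.
\item Suppose that $\cF$ is algebraically integrable, and let $M$ be an
ample $\QQ$-divisor. If $K_P+\nu^*M$ is pseudoeffective for the general
resolved leaf $\nu:P\to X$, then $K_{\cF}+M$ is pseudoeffective.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 5]{MM}}]\label{thm:MM}
Let $M$ be a nef $\QQ$-divisor on $X$, and let $\Gamma$ be an irreducible
curve with $K_X\cdot\Gamma<0$. Every point of $\Gamma$ lies on a rational
curve $C$ with
\[
 M\cdot C\leq 2n\,\frac{M\cdot\Gamma}{-K_X\cdot\Gamma}.
\]
\end{theorem}

By a family of rational curves we mean a component of
$\operatorname{RatCurves}^n(X)$. It is \emph{unsplit} if it is proper. A
dominating family $V$ is \emph{minimal} if its members through a general
point form a proper family. In that case a general member
$f:\PP^1\to X$ avoids any given closed subset of codimension two, and
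\begin{equation}\label{eq:standard}
 f^*T_X\simeq T^+\oplus\OO^{\oplus(n-d+1)},\qquad
 T^+=\OO(2)\oplus\OO(1)^{\oplus(d-2)},
\end{equation}
where $d=-K_X\cdot V$ \cite[II.3.7 and IV.2.9]{Kollar}.

\begin{theorem}[{\cite{Araujo}, \cite[Proposition 2.7]{ADK}}]
\label{thm:bundle}
Let $V$ be a minimal dominating family. Suppose that a nonzero subsheaf
$\cE\subset T_X$ satisfies $f^*\cE\subset T^+$ for a general member $f$.
Then a dense open subset of $X$ is a $\PP^{d-1}$-bundle, and the members of
$V$ meeting it are lines in the fibers.
\end{theorem}

The next lemma is a form of bend-and-break for foliations, due to Miyaoka
and Shepherd-Barron; see also \cite{BM}. We derive the version for movable
classes.

\begin{lemma}\label{lem:BB}
Let $M$ be a nef $\QQ$-divisor on a smooth projective variety $Y$. Suppose
that $\mu_\beta^{\max}(T_Y)\geq M\cdot\beta>0$ for some movable class
$\beta$. Then $Y$ has a dominating family of rational curves of $M$-degree
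at most two.
\end{lemma}

\begin{proof}
The maximal destabilizing subsheaf $\cH\subset T_Y$ is an algebraically
integrable foliation by Theorem~\ref{thm:CP}(i). Let $s$ be its rank.
The $M$-degrees of curves have bounded denominators, so we can fix a
rational $\varepsilon\in(0,1)$ such that none lies strictly between $2$
and $2/(1-\varepsilon)$. Adding a small ample $\QQ$-divisor to
$(1-\varepsilon)M$, we obtain an ample $M'$ with
$M'\cdot\beta<M\cdot\beta$. Then $(K_{\cH}+sM')\cdot\beta<0$.

By Theorem~\ref{thm:CP}(ii), $K_P+s\nu^*M'$ fails to be pseudoeffective
for a Zariski dense set of resolved leaves. Each such $P$ is covered by
curves $\Gamma$ with $-K_P\cdot\Gamma>s\,\nu^*M'\cdot\Gamma$.
Theorem~\ref{thm:MM} gives a rational curve of $\nu^*M'$-degree less than
two through a general point of $P$. The images of these curves have dense
union in $Y$ and lie in finitely many families. One of the families is
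dominating, and its $M$-degree is less than $2/(1-\varepsilon)$.
\end{proof}

\section{From slopes to fibrations}\label{sec:curves}

From now until the end of the proof of Theorem~\ref{thm:slope}, $A$ is an
ample $\QQ$-divisor on $X$ such that
\begin{equation}\label{eq:hyp}
 \iota(A)\geq1,\qquad
 \mu_\alpha^{\max}(T_X)\geq A\cdot\alpha
 \quad\text{for every movable class }\alpha.
\end{equation}
By Lemma~\ref{lem:BB}, $X$ is uniruled. We let $V$ be any dominating
family of rational curves of least $A$-degree; it is minimal. We denote
its numerical class by $\ell$ and put
\[
 a=A\cdot\ell\in[1,2],\qquad d=-K_X\cdot\ell.
\]
If $a<2$, then $V$ is unsplit, since a reducible or nonreduced rational
cycle has $A$-degree at least two.

\subsection{Subsheaves along the minimal family}

\begin{lemma}\label{lem:subsheaves}
Let $\cE\subset T_X$ be saturated with $\mu_\ell(\cE)\geq1$, and let $f$
be a general member of $V$. One of the following holds:
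\begin{enumerate}
\item $f^*\cE\subset T^+$ and $\mu_\ell(\cE)=1$;
\item $f^*\cE=T^+$;
\item $\rk\cE=d$ and $\mu_\ell(\cE)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pullback $f^*\cE$ is a subbundle of \eqref{eq:standard}. If it does not
contain $\OO(2)$, its summands have degree at most one. They then all have
degree one, which gives (i).

Otherwise the members of $V$ are tangent to $\cE$ wherever $\cE$ is a
subbundle. We recall the standard argument showing that
$T^+\subset f^*\cE$ \cite{Hwang}. Fix $o\in\PP^1$ and put $x=f(o)$. Since
$H^1(f^*T_X(-o))=0$, any section $\sigma$ of $f^*T_X$ vanishing at $o$ is
tangent to a deformation $f_t$ with $f_t(o)=x$. We have
$f_t'(o)\in\cE_x$ for all $t$, hence $\sigma'(o)\in\cE_x$. These vectors
span the fiber of $T^+$ at $o$.

Now $f^*\cE/T^+$ is a subbundle of a trivial bundle, so
$d-1\leq\rk\cE\leq\deg f^*\cE\leq d$. This leaves (ii) and (iii).
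\end{proof}

\begin{proposition}\label{prop:fibration}
There are a dense open subset $X^\circ\subset X$ and a smooth proper
morphism $\pi:X^\circ\to Y^\circ$, with connected fibers of dimension
$k\geq1$, having the following properties.
\begin{enumerate}
\item Every curve in a fiber is numerically proportional to $\ell$ in $X$.
\item The foliation $\cG$ defined by $\pi$ has $\ell$-slope $d/k$. It is the
only saturated subsheaf of $T_X$ of maximal $\ell$-slope.
\item Either $d=ka$, or else $a<1+1/k$, the fibers are isomorphic to
$\PP^k$, and their lines belong to $V$.
\end{enumerate}
Moreover, $k=n$ if and only if $\rho_X=1$.
\end{proposition}

\begin{proof}
Suppose first that some nonzero subsheaf satisfies $f^*\cE\subset T^+$ for
general $f$. We take the bundle given by Theorem~\ref{thm:bundle}. Then
$k=d-1$ and $f^*\cG=T^+$, and (i) is clear. By Lemma~\ref{lem:subsheaves},
a saturated subsheaf of slope greater than one agrees with $\cG$ along a
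general member of $V$, so it equals $\cG$. This proves (ii). The inequality
$a\leq d/k$ from \eqref{eq:hyp} gives (iii).

Suppose now that there is no such subsheaf. Every saturated subsheaf of
slope at least one then has rank $d$ and slope one. By \eqref{eq:hyp}, we
have $a=1$, and the maximal destabilizing subsheaf $\cF$ is the only
saturated subsheaf of this slope. As $V$ is unsplit, its rational-chain
quotient $\pi$ satisfies (i) \cite[IV.3.13.3 and IV.4.16]{Kollar}. We
shrink its base so that $\pi$ is smooth.

The sheaf $T_X/\cG$ is trivial on a general member of $V$. Thus
$c_1(\cG)\cdot\ell=d$, and the semistability of $\cF$ gives
$\cF\subset\cG$. It follows that $c_1(\cG/\cF)\cdot\ell=0$. By (i), the
class $c_1(\cG/\cF)$ is numerically trivial on a general fiber $F$, and
$-K_F\equiv dA|_F$. So $F$ is Fano, and it contains a very free rational
curve along which $\cG/\cF$ is a quotient bundle of $T_F$. A nonzero
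quotient would have positive degree on this curve. Hence $\cF=\cG$ and
$k=d$, which proves (ii) and (iii).

If $k=n$, then $X$ is a fiber, and (i) gives $\rho_X=1$. If $k<n$, the
closure of the pullback of a prime divisor of $Y^\circ$ is a nonzero
effective divisor of degree zero on $\ell$, so $\rho_X\geq2$.
\end{proof}

\subsection{Degenerations of projective space}

H\"oring and Novelli \cite{HN} studied degenerations of projective spaces
whose lines have minimal degree. We need a variant in which the lines are
only assumed to have less than twice the minimal degree.

\begin{lemma}\label{lem:degeneration}
Let $g:P\to C$ be a morphism from a normal projective variety onto a
smooth projective curve, with general fiber $\PP^k$, $k\geq1$. Let $D$ be a
$g$-ample $\QQ$-Cartier $\QQ$-divisor. Suppose that $D$ has degree less
than two on the lines of a general fiber, and degree at least one on every
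rational curve in any fiber. Then $P\simeq\PP(E)$ for a vector bundle $E$
on $C$.
\end{lemma}

\begin{proof}
By Tsen's theorem, the generic fiber is $\PP^k_K$, where $K=\CC(C)$. It is
enough to prove that $P_R\simeq\PP^k_R$ for the local ring $R$ of each
closed point of $C$. Let $t$ be a uniformizer, and let $|\cdot|$ be the
$t$-adic absolute value. We embed $P_R$ in $\PP^N_R$. On the generic fiber,
the embedding is given by forms $f_0,\ldots,f_N$ of some degree $e$. Put
\[
 \|v\|=\max_i|f_i(v)|^{1/e},\qquad v\in K^{k+1}.
\]

Consider a two-dimensional subspace of $K^{k+1}$. Let $S$ be the
normalization of the closure in $P_R$ of the corresponding line. The
components of the special fiber of $S$ are rational and map finitely to
$P$, so each has $D$-degree at least one. Their total degree, counted with
multiplicities, is less than two. The special fiber is therefore
irreducible and generically reduced, hence integral because $S$ is normal.
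Its arithmetic genus is zero, and so $S\simeq\PP^1_R$.

The morphism $\PP^1_R\to\PP^N_R$ is given by binary forms over $R$ with no
common zero modulo $t$. Consequently the subspace has a basis $v_0,v_1$
such that, for a constant $c>0$,
\[
 \|xv_0+yv_1\|=c\max(|x|,|y|)\qquad(x,y\in K).
\]
Since the subspace was arbitrary, $\|\cdot\|$ satisfies the ultrametric
inequality, and the ratio of any two of its nonzero values lies in
$|t|^{\ZZ}$.

By the Nullstellensatz, $\|\cdot\|$ is bounded above and below by positive
multiples of the maximum norm. For a fixed $v_*\neq0$, the set
$\Lambda=\{v:\|v\|\leq\|v_*\|\}$ is thus a free $R$-module of rank $k+1$,
and $\|v\|=\|v_*\|$ on $\Lambda\setminus t\Lambda$. We take coordinates
from a basis of $\Lambda$ and multiply the $f_i$ by a common power of $t$
to get
\[
 \max_i|f_i(x)|=1\qquad\text{for all }x\in\CC^{k+1}\setminus\{0\}.
\]
The coefficients of $f_i$ are $\CC$-linear combinations of its values at
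such points, so they lie in $R$. The reductions of the $f_i$ have no common
zero. We obtain a finite birational morphism $\PP^k_R\to P_R$, which is an
isomorphism by normality.
\end{proof}

\subsection{The base of the fibration}\label{sec:base}

In this subsection we assume that $k<n$ and $d\neq ka$. Thus the fibers of
$\pi$ are projective spaces and $a<2$.

After shrinking $Y^\circ$, we choose a smooth projective compactification
$Y$ to which the morphism $Y^\circ\to\operatorname{Hilb}(X)$ extends. Let
$U_0\subset Y\times X$ be the resulting flat family and $U$ its
normalization. The projection $u:U\to Y$ is equidimensional, and
$e:U\to X$ is birational. We define a $\QQ$-divisor class on $Y$ by
\[
 M=a^{-k}\,u_*\bigl((e^*A)^{k+1}\bigr).
\]
For a smooth projective curve $C\to Y$, the number $a^kM\cdot C$ is the
degree of $A^{k+1}$ on $U_0\times_YC$. In particular, $M$ is nef.

If the image of $C$ meets $Y^\circ$, Lemma~\ref{lem:degeneration} applies
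to the normalization $P_C$ of $U_0\times_YC$ and the pullback of $A$. Hence
$P_C\simeq\PP(E)$. Let $\xi$ be the tautological class and $\Phi$ the class
of a fiber. For some $b\in\QQ$, we have
\begin{equation}\label{eq:M}
 A|_{P_C}\equiv a\xi+b\Phi,\qquad M\cdot C=a\deg E+(k+1)b.
\end{equation}

\begin{lemma}\label{lem:big-open}
The morphism $\pi$ extends to a smooth proper morphism $\pi:X^*\to Y^*$
with fibers $\PP^k$, where $Y^*\subset Y$ and $X^*\subset X$ are open and
$X\setminus X^*$ has codimension at least two.
\end{lemma}

\begin{proof}
Let $\Gamma\subset Y$ be a general complete intersection curve, with
$\Gamma=Y$ if $\dim Y=1$. By Bertini's theorem $u^{-1}(\Gamma)$ is normal,
so it is the projective bundle $P_\Gamma$. Since $u$ is flat in codimension
one on $Y$, it is therefore smooth over an open set $Y_1$ whose complement
has codimension at least two. The fibers over $Y_1$ are deformations of
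$\PP^k$, hence isomorphic to it.

As $X$ is smooth, the exceptional locus $Z$ of $e$ is a divisor. It misses
$u^{-1}(Y^\circ)$, so over $Y_1$ it is a union of fibers. We put
$Y^*=Y_1\setminus u(Z)$. Then $e$ maps $u^{-1}(Y^*)$ isomorphically onto an
open set $X^*$. The complement of $X^*$ lies in
$e(Z)\cup e(u^{-1}(Y\setminus Y_1))$, which has codimension at least two.
\end{proof}

\begin{proposition}\label{prop:descent}
There is a movable class $\beta$ on $Y$ with
$\mu_\beta^{\max}(T_Y)\geq M\cdot\beta>0$.
\end{proposition}

\begin{proof}
A general complete intersection curve $B$ of very ample divisors on $X$
lies in $X^*$, meets $X^\circ$, and is not contracted by $\pi$. The class
$\beta=\pi_*[B]$ is movable. We write $\tau=\mu_\beta^{\max}(T_Y)$ and
\[
 g:P_B=X^*\times_{Y^*}B=\PP(E)\longrightarrow B.
\]
With $b$ as in \eqref{eq:M}, put $\lambda_\pm=a\mu^\pm(E)+b$. The morphism
$P_B\to X$ is finite, so $a\xi+b\Phi$ is ample and $\lambda_->0$. Hence
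\[
 M\cdot\beta\geq\lambda_++k\lambda_->\lambda_+>0.
\]
The numbers $\lambda_\pm$ are rational. They are therefore constant on some
Zariski dense set $\mathcal B$ of such curves, and we use only
$B\in\mathcal B$.

Fix a real number $y$ with $\lambda_+\leq y<M\cdot\beta$. Define
$\alpha=[B]+t\ell$, where $t\in\RR$ is determined by $A\cdot\alpha=y$. This
class is the image of the class $\alpha_B\in N_1(P_B)_{\RR}$ given by
\[
 \Phi\cdot\alpha_B=1,\qquad
 \xi\cdot\alpha_B=x:=\frac{y-b}{a}\geq\mu^+(E).
\]
If $\OO(j)\otimes g^*N$ has a nonzero section, then $j\geq0$ and
$j\mu^+(E)+\deg N\geq0$. Thus $\alpha_B$ is nonnegative on effective
divisors. No divisor of $X$ contains all the curves of $\mathcal B$, so
$\alpha$ is movable.

By \eqref{eq:hyp}, there is a subsheaf $\cE\subset T_X$ of rank $r\geq1$
with $c_1(\cE)\cdot\alpha\geq ry$. The natural filtration of
$\bigwedge^rT_{X^*}$ gives a nonzero map
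\[
 \det\cE|_{X^*}\longrightarrow
 \textstyle\bigwedge^iT_{X^*/Y^*}\otimes\pi^*\bigwedge^sT_{Y^*},
 \qquad i+s=r.
\]
The sheaf $\cW=\pi_*(\bigwedge^iT_{X^*/Y^*}\otimes(\det\cE)^{-1})$ is
locally free and commutes with base change, because the dimension of the
space of sections is the same on every fiber. The map above becomes a
nonzero map $\cW^\vee\to\bigwedge^sT_{Y^*}$.

Let $\mathcal I\subset\bigwedge^sT_Y$ be the saturated subsheaf that agrees
generically with its image, and let $q$ be its rank. We choose
$B\in\mathcal B$ on which $\bigwedge^q\cW^\vee\to\det\mathcal I$ does not
vanish identically. Writing $\cW_B$ for the pullback to $B$ and using
\eqref{eq:tensor}, we get
\begin{equation}\label{eq:W}
 -\mu^+(\cW_B)\leq\mu_\beta(\mathcal I)\leq s\tau.
\end{equation}
Write the pullback of $\det\cE$ to $P_B$ as $\OO(j)\otimes g^*N$. Then
$c_1(\cE)\cdot\alpha=jx+\deg N$.

Suppose that $i<k$. Since $\cW\neq0$, Bott's formula gives $j\leq i$. The
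representation $H^0(\PP^k,\bigwedge^iT_{\PP^k}\otimes\OO(-j))$ is
irreducible by the Borel--Weil theorem. The Euler sequence then exhibits
$\cW_B$ as a direct summand of
$\Sym^{i-j}E\otimes\bigwedge^iE^\vee\otimes N^{-1}$. Therefore
\[
 \mu^+(\cW_B)\leq(i-j)x-i\mu^-(E)-\deg N,
\]
and \eqref{eq:W} gives
\[
 c_1(\cE)\cdot\alpha\leq i\bigl(x-\mu^-(E)\bigr)+s\tau
 =i\,\frac{y-\lambda_-}{a}+s\tau.
\]
If $i=k$, then $j\leq k+1$ and
$\cW_B=\Sym^{k+1-j}E\otimes\det E^\vee\otimes N^{-1}$. In the same way,
\[
 c_1(\cE)\cdot\alpha\leq(k+1)x-\deg E+s\tau
 =\frac{(k+1)y-M\cdot\beta}{a}+s\tau.
\]

Recall that $a\geq1$, $\lambda_->0$ and $y<M\cdot\beta$. In both cases we
obtain $ry\leq iy+s\tau$, with strict inequality if $i>0$. This forces
$s>0$ and $\tau\geq y$. We conclude by letting $y$ tend to $M\cdot\beta$.
\end{proof}

\begin{corollary}\label{cor:surfaces}
If $k<n$ and $d\neq ka$, then $k=a=1$ and $d=2$. Moreover, $X$ is dominated
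by an irreducible family of morphisms $\phi:\PP^1\times\PP^1\to X$,
birational onto their images, whose two rulings belong to $V$ and to a
second dominating family $W$ with $A\cdot W=1$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:descent} and Lemma~\ref{lem:BB}, $Y$ has a
dominating family of rational curves of $M$-degree at most two. Let $C$ be
the normalization of a general member, and write
$P_C=\PP(\bigoplus_{i=0}^k\OO(e_i))$. The section given by the $i$th
summand maps nonconstantly to $X$, because it does so to $Y^\circ$ over an
open subset of $C$. Its $A$-degree $ae_i+b$ is thus at least one. By
\eqref{eq:M},
\[
 k+1\leq\sum_{i=0}^k(ae_i+b)=M\cdot C\leq2.
\]
Hence $k=1$, $d=2$ and $e_0=e_1$. So $P_C\simeq\PP^1\times\PP^1$, and its
horizontal rulings have $A$-degree one. Their union is dense in $X$ as $C$
varies, so $a=1$ by the choice of $V$. Finally, $P_C\to X$ is birational
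onto the closure of the preimage of the curve under $\pi$. These morphisms
have bounded degree, and we choose an irreducible dominating family of
them.
\end{proof}

\section{The classification}\label{sec:classification}

We now prove the numerical statement behind Theorem~\ref{thm:main}. On
$\PP^n$ and $Q^n$, the hyperplane class is denoted by $H$.

\begin{theorem}\label{thm:slope}
An ample $\QQ$-divisor $A$ on $X$ satisfies \eqref{eq:hyp} if and only if
one of the following holds:
\begin{enumerate}
\item $X\simeq\PP^n$ and $A\equiv aH$ with $1\leq a\leq1+1/n$;
\item $X\simeq Q^n$ with $n\geq2$, and $A\equiv H$.
\end{enumerate}
\end{theorem}

Two further lemmas deal with equality in \eqref{eq:hyp}. The first extracts
information by perturbing a class at which equality holds. The second is a
version of the principle that a relative anticanonical class cannot be
ample; compare \cite[Theorem 3.1]{ADK}.

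\begin{lemma}\label{lem:perturb}
Let $\alpha$ be an integral movable class with
$\mu_\alpha^{\max}(T_X)=A\cdot\alpha$. For every movable class $\gamma$,
there is a saturated subsheaf $\cE\subset T_X$ with
\[
 \mu_\alpha(\cE)=A\cdot\alpha,\qquad \mu_\gamma(\cE)\geq A\cdot\gamma.
\]
\end{lemma}

\begin{proof}
Let $\cE$ be the maximal destabilizing subsheaf for
$\alpha+\varepsilon\gamma$, with $\varepsilon>0$. By \eqref{eq:hyp},
\[
 0\leq A\cdot\alpha-\mu_\alpha(\cE)
 \leq\varepsilon\bigl(\mu_\gamma(\cE)-A\cdot\gamma\bigr)
 \leq\varepsilon\bigl(\mu_\gamma^{\max}(T_X)-A\cdot\gamma\bigr).
\]
The number $A\cdot\alpha-\mu_\alpha(\cE)$ is a difference of two slopes, so
it lies in $\frac1{n!}\ZZ$. It therefore vanishes when $\varepsilon$ is
small.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\cH$ be an algebraically integrable foliation of rank $r\geq1$ such
that $-K_{\cH}-rA$ is pseudoeffective. Suppose that its general resolved
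leaf $\nu:P\to X$ satisfies
\[
 K_P\equiv\nu^*K_{\cH}\equiv\nu^*K_X\equiv-r\,\nu^*A.
\]
Then $r=n$ and $-K_X\equiv nA$.
\end{lemma}

\begin{proof}
Let $D$ be either $K_X+rA$ or $K_{\cH}+rA$, so that $\nu^*D\equiv0$. For
small rational $\varepsilon>0$, both divisors $rA\pm\varepsilon D$ are
ample. By Theorem~\ref{thm:CP}(ii), the divisors
$K_{\cH}+rA\pm\varepsilon D$ are pseudoeffective. Adding $-K_{\cH}-rA$
shows that $D$ and $-D$ are pseudoeffective. Hence $D\equiv0$.

Thus $X$ is Fano and $c_1(T_X/\cH)\equiv0$. If $T_X/\cH$ were nonzero, it
would have positive degree on a general very free rational curve. So
$\cH=T_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slope}]
The listed pairs satisfy \eqref{eq:hyp}, as the slope of $T_X$ itself
shows. For the converse, we use the notation of
Proposition~\ref{prop:fibration}.

Suppose that $d=ka$. Then $\mu_\ell^{\max}(T_X)=A\cdot\ell$, and $\cG$ is
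the only saturated subsheaf with this slope. By Lemma~\ref{lem:perturb},
$\mu_\gamma(\cG)\geq A\cdot\gamma$ for every movable $\gamma$. In other
words, $-K_{\cG}-kA$ is pseudoeffective. On a general fiber $F$,
Proposition~\ref{prop:fibration}(i) gives
\[
 K_F=K_{\cG}|_F=K_X|_F\equiv-kA|_F.
\]
Lemma~\ref{lem:rigid} yields $k=n$ and $-K_X\equiv nA$. Then
$\iota(-K_X)\geq n$, and Theorem~\ref{thm:DH} gives (i) or (ii).

If $d\neq ka$ and $k=n$, Proposition~\ref{prop:fibration}(iii) gives (i).

It remains to treat $k<n$, that is, $\rho_X\geq2$. The first case shows
that $d\neq ka$, so Corollary~\ref{cor:surfaces} provides the morphisms
$\phi$ and the family $W$. Since $W$ also has least $A$-degree, everything
proved for $V$ applies to $W$. As $\rho_X\geq2$, it too has anticanonical
degree two and defines a fibration with fibers $\PP^1$. We denote its class
by $w$ and its foliation by $\cG'$. Let $\cH$ be the saturation of
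$\cG+\cG'$. It is an algebraically integrable foliation of rank two, whose
general resolved leaves are the morphisms $\phi$.

A saturated subsheaf of $T_X$ has degree at most two on $\ell$, and at most
zero unless it contains $\cG$. Indeed, $T_X/\cG$ is trivial on a general
member of $V$. On such a member, $d\phi$ gives a nonzero section of $\cG'$,
so $c_1(\cG')\cdot\ell=0$. The symmetric statements hold for $w$. The
divisor
\begin{equation}\label{eq:effective}
 c_1(\cH)-c_1(\cG)-c_1(\cG')
\end{equation}
is effective, so $\cH$ has degree two on both $\ell$ and $w$. For
$\alpha=\ell+w$, it follows that $\mu_\alpha^{\max}(T_X)=2=A\cdot\alpha$,
and that $\cG$, $\cG'$ and $\cH$ are the only saturated subsheaves of this
slope.

Let $\gamma$ be movable. By adding a nonnegative multiple of $\ell$ or $w$,
we obtain a movable class $\gamma'$ on which $\cG$ and $\cG'$ have the same
degree. By \eqref{eq:effective}, $\cH$ has the largest $\gamma'$-slope of
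the three sheaves. Lemma~\ref{lem:perturb} therefore gives
$(-K_{\cH}-2A)\cdot\gamma'\geq0$. This divisor vanishes on $\ell$ and $w$,
so it is nonnegative on $\gamma$. Thus it is pseudoeffective.

The classes $K_{\PP^1\times\PP^1}$, $\phi^*K_{\cH}$, $\phi^*K_X$ and
$-2\phi^*A$ all have bidegree $(-2,-2)$. Lemma~\ref{lem:rigid} gives $n=2$
and $-K_X\equiv2A$. Since $\rho_X\geq2$, Theorem~\ref{thm:DH} shows that
$X\simeq Q^2$ and $A\equiv H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We put $A=L/p$, so that $\iota(A)\geq1$. Under the hypothesis of (i),
formula \eqref{eq:tensor} gives
\[
 pm\,\mu_\alpha^{\max}(T_X)\geq mL\cdot\alpha-G\cdot\alpha
\]
for every movable $\alpha$ and infinitely many $m$. Letting $m$ grow, we
obtain \eqref{eq:hyp}, and Theorem~\ref{thm:slope} applies.

In (ii) we have $p\leq n$, and the hypothesis of (i) holds. If
$X\simeq\PP^n$, then $p\leq\deg L\leq p+p/n$. So either $\deg L=p$, or
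$p=n$ and $\deg L=p+1$. If $X\simeq Q^n$ with $n\geq2$, then
$L\simeq\OO(p)$, and Theorem~\ref{thm:ADK} gives $p=n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:foliation}]
We first pass to the algebraic part, as in \cite{AD19}. The foliation $\cF$
is the pullback of a purely transcendental foliation $\cH$ under a dominant
rational map $\psi:X\dashrightarrow Z$ with connected fibers. Let
$\cF^a\subset\cF$ be the foliation defined by $\psi$. Its rank is $r^a$. By
Theorem~\ref{thm:CP}(i), we have $r^a\geq1$, and $K_{\cH}$ is
pseudoeffective.

By flattening, we may choose $Z$ smooth and projective so that no divisor
of $X$ maps into a subset of codimension two. Outside codimension two in
$X$, the differential of $\psi$ then gives a generically bijective map
$\cF/\cF^a\to\psi^*\cH$. Hence $K_{\cF}-K_{\cF^a}$ is the sum of
$\psi^*K_{\cH}$ and an effective divisor, so it is pseudoeffective.

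Suppose that $\iota(-K_{\cF})\geq r^a$, and put $A=-K_{\cF}/r^a$. Then
$c_1(\cF^a)-r^aA$ is pseudoeffective, so \eqref{eq:hyp} holds. If
$(X,A)$ were as in Theorem~\ref{thm:slope}(ii), the divisor
$c_1(\cF^a)-r^aH$ would be effective. This would give a nonzero section of
$\bigwedge^{r^a}T_X\otimes\OO(-r^a)$ with $r^a<n$, contradicting
Theorem~\ref{thm:ADK}. So $X\simeq\PP^n$, and
\[
 r^a\leq\iota(-K_{\cF})\leq r^a(1+1/n)<r^a+1.
\]
This proves the inequality, and shows that equality can occur only on
$\PP^n$. There the pseudoindex of a foliation equals its index. Araujo and
Druel \cite{AD19} proved that the Fano foliations of positive codimension
whose index equals $r^a$ are exactly the linear pullbacks in the statement.
\end{proof}

We finish with an example in the spirit of the foliations on projective
bundles constructed in \cite{AD13}.

\begin{proposition}\label{prop:example}
For all integers $i\geq2$ and $\rho\geq2$, there is a smooth projective
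variety of dimension $i+5$ and Picard number $\rho$ carrying an
algebraically integrable Fano foliation $\cF$ of codimension one with
$\iota(-K_{\cF})=i$.
\end{proposition}

\begin{proof}
Let $S$ be a smooth projective surface of Picard number $\rho-1$. Choose an
ample divisor $D$ such that $N=K_S+iD$ is ample. We set
\[
 X=\PP_S\bigl(\OO^{\oplus(i+1)}\oplus\OO(N)^{\oplus3}\bigr),
 \qquad -K_X=(i+4)\xi-K_S-3N,
\]
where $\xi$ is the tautological class. The three natural sections of
$\xi-N$ define a map to $\PP^2$. It is a smooth morphism outside their
common zero locus, which has codimension three. A general pencil of conics
defines a foliation on $\PP^2$ with normal bundle $\OO(4)$. Its pullback
$\cF$ has normal class $4(\xi-N)$, so
\[
 -K_{\cF}=i\xi+N-K_S=i(\xi+D).
\]
The divisor $\xi+D$ is ample and has degree one on the lines in the fibers
over $S$.
\end{proof}

Thus the dimension and pseudoindex of a Fano foliation do not bound the
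Picard number. The example also shows that Theorem~\ref{thm:slope} is
sharp. The divisor $A=-K_{\cF}/(i+4)$ satisfies the slope inequality in
\eqref{eq:hyp} and has $\iota(A)=i/(i+4)$. So the bound $\iota(A)\geq1$
cannot be replaced by any smaller constant independent of the dimension.

\end{document}
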